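\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{framed}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\dd}{\mathrm{\,d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Superposition and decomposition of\\ arbitrary p-superharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For \(2\le p<n\), every sum of positive \(p\)-superharmonic functions in \(\R^n\) is pointwise comparable to a \(p\)-superharmonic function, with a constant independent of the number of terms. Conversely, every positive \(p\)-superharmonic function is comparable to a constant plus an \(L^r\)-superposition of fundamental solutions. We find the exact range of exponents in both principles for all \(1<p<n\).
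\end{abstract}

\section{Introduction}

Classical potential theory rests on two facts. Superharmonic functions can be added, and by the theorem of F.~Riesz they are built from fundamental solutions. We ask what remains of these facts for the \(p\)-Laplace Equation
\[
\Delta_p u:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0 .
\]
Let \(\Sp\) be the set of positive \(p\)-superharmonic functions in \(\R^n\). It contains only constants when \(p\ge n\), so we always assume \(1<p<n\). The fundamental solution is then
\[
w(x):=|x|^{-\beta},\qquad \beta=\beta_p:=\frac{n-p}{p-1}.
\]

Crandall and Zhang \cite{CZ} found that the sums \(\sum c_iw(x-y_i)\), \(c_i>0\), belong to \(\Sp\) when \(p\ge2\). Extensions to Riesz potentials, to their powers and to sums with concave functions are in \cite{LM,GT,Tys,BruA}. Brustad \cite{BruB} traced the phenomenon to the Dominative \(p\)-Laplace Operator
\[
\D_pu:=\Delta u+(p-2)\lambda_{\max}(D^2u),
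\]
whose supersolutions form a convex cone of \(p\)-superharmonic functions. He also showed that exact superposition goes no further: a function which stays \(p\)-superharmonic whenever a fundamental solution is added must satisfy \(\D_pu\le0\).

Most questions of potential theory, such as those about integrability, polar sets and trace inequalities, are insensitive to a bounded factor. Once such a factor is allowed, it turns out that no structural condition is needed.

\begin{framed}\noindent
When \(p\ge2\), a sum of any number of functions in \(\Sp\) differs from a function in \(\Sp\) by a factor between \(1\) and \(C(n,p)\).
\end{framed}

This is the case \(r=1\) of our first theorem, which also gives the correct substitute for \(p<2\).

\begin{theorem}[Superposition]\label{thm1}
Let \(1<p<n\) and \(r>0\). The following are equivalent.
\begin{enumerate}[(a)]
\item There is a constant \(C=C(n,p,r)\) with this property. If \(u_1,u_2,\dots\) is a finite or infinite sequence in \(\Sp\) and
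\[
f:=\Big(\sum_i u_i^r\Big)^{1/r}\not\equiv\infty,
\]
then some \(U\in\Sp\) satisfies \(f\le U\le Cf\) at every point of \(\R^n\).
\item The same holds for finite sequences of the form \(u_i=c_iw(x-y_i)\).
\item Either \(p\ge2\) and \(r\le1\), or \(p<2\) and \(r<p-1\).
\end{enumerate}
\end{theorem}

The second theorem is the counterpart of the Riesz decomposition.

\begin{theorem}[Decomposition]\label{thm2}
Let \(1<p<n\) and \(r>0\). The following are equivalent.
\begin{enumerate}[(a)]
\item There is a constant \(C=C(n,p,r)\) such that each \(u\in\Sp\) admits a Radon measure \(\nu\ge0\) with
\[
C^{-1}u(x)\le \inf_{\R^n}u+\Big(\int w(x-y)^r\dd\nu(y)\Big)^{1/r}\le Cu(x)
\]
at every point of \(\R^n\).
\item We have \(r<n/\beta\), and either \(p>2\) and \(r>p-1\), or \(p\le2\) and \(r\ge1\).
\end{enumerate}
\end{theorem}

The two ranges lie on opposite sides of the interval between \(1\) and \(p-1\). They meet only in the linear case \(p=2\), \(r=1\). The proof of Theorem~\ref{thm2} also connects different values of \(p\).

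\begin{theorem}[Nesting]\label{thm3}
Let \(1<q<p<n\) and \(r=\beta_q/\beta_p\). For every \(u\in\Sp\) there is a \(v\in\mathcal S_q\) with \(u^r\le v\le C(n,p,q)\,u^r\) everywhere. No larger exponent has this property.
\end{theorem}

In particular, when \(p>2\), the function \(u^{(n-2)/\beta}\) is always comparable to an ordinary superharmonic function.

One might try to explain Theorem~\ref{thm1} by replacing each term with a comparable dominative function. This is impossible.

\begin{theorem}\label{thm4}
Let \(2<p<n\). There is a \(u\in\Sp\) which has no dominative \(p\)-superharmonic majorant in any nonempty open subset of \((0,1)^n\). Consequently, a subset of \(\Sp\) that is closed under addition and contains all the functions \(cw(x-y)\), \(c>0\), contains no majorant of \(u\).
\end{theorem}

The equation enters Theorems \ref{thm1}--\ref{thm3} mainly through the estimates of Kilpel\"ainen and Mal\'y \cite{KM1,KM2}, which compare one \(p\)-superharmonic function with the Wolff potential of its own Riesz measure. Our task is to construct new measures with prescribed potentials. We use dyadic potentials, which go back to Hedberg and Wolff \cite{HW}.

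Several earlier results are related. The inclusions between classes of polar sets and of thin sets in \cite{AM,AH} are qualitative precursors of Theorems \ref{thm2} and \ref{thm3}. Convexity of \emph{norms} defined by capacities is studied in \cite{KV,OP}. Labutin \cite{Lab} proved Wolff estimates for Hessian equations. Their admissible functions can be added, so the convexity of the class of Wolff potentials is implicit there for special parameters. To our knowledge the pointwise statements above are new.

The boxed statement has a short proof, given in Section~\ref{sec2}. The other exponents need more work. We do not determine the best constants, and the results are of an interior nature. See Section~\ref{sec6}, which also contains two applications and the extension to measurable coefficients.

\section{Dyadic potentials}\label{sec2}

\subsection{Preliminaries and notation}

Measures are nonnegative Radon measures, \(\|\mu\|\) is the total mass, and balls are open. The notation \(f\lesssim g\) means \(f\le Cg\) at every point, with \(C\) depending only on \(n\) and the exponents. We write \(f\approx g\) if also \(g\lesssim f\). The value \(\infty\) is allowed.

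For a nonnegative sequence \(b\), put \(\|b\|_r=(\sum b_i^r)^{1/r}\). We use the reverse Minkowski inequality
\begin{equation}\label{mink}
\sum_j\|b^{(j)}\|_r\le\Big\|\sum_j b^{(j)}\Big\|_r,\qquad 0<r\le1,
\end{equation}
and the elementary bound
\begin{equation}\label{geom}
\Big(\sum_{i\ge0}2^{-i\delta}b_i^k\Big)^{1/k}\lesssim\sup_{i\ge0}2^{-i\delta/(2k)}b_i\le\sum_{i\ge0}2^{-i\delta/(2k)}b_i,\qquad\delta,k>0.
\end{equation}

For \(0<s<n\) and \(k>0\), the \emph{Wolff potential} of \(\mu\) is
\[
W\mu(x)=W_{s,k}\mu(x):=\int_0^\infty\Big(\frac{\mu(B(x,t))}{t^s}\Big)^{1/k}\frac{\dd t}{t},
\]
and \(W^\rho\mu\) is the same integral over \(0<t<\rho\). We write \(\beta=s/k\). The following facts are immediate.
\begin{itemize}
\item \(W\mu(x)\approx\sum_{j\in\mathbb Z}2^{-j\beta}\mu(B(x,2^j))^{1/k}\), and the radii may be multiplied by any fixed number.
\item If \(W\mu\not\equiv\infty\), then the integral converges at \(t=\infty\) for every \(x\).
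\item \(W_{s,1}\mu(x)=\frac1s\int|x-y|^{-s}\dd\mu(y)\).
\end{itemize}
Whenever \(\Sp\) is involved, \(W\) without indices has the parameters
\[
s=n-p,\qquad k=p-1 .
\]

We quote two results. The first is due to Kilpel\"ainen and Mal\'y \cite{KM1,KM2}. For this global form, including existence, see \cite{PV1} and \cite[Section 3]{PV2}.

\begin{theorem}[Wolff estimates]\label{KM}
If \(u\in\Sp\) and \(\mu=-\Delta_pu\), then \(u\approx\inf u+W\mu\). Conversely, if \(W\mu\not\equiv\infty\), there is a \(p\)-superharmonic \(u\) in \(\R^n\) with \(-\Delta_pu=\mu\) and \(u\approx W\mu\).
\end{theorem}

The second is \cite[Lemma 7.4]{HKM}.

\begin{lemma}\label{inf}
The lower semicontinuous regularization of the infimum of a nonempty family of nonnegative \(p\)-superharmonic functions is \(p\)-superharmonic.
\end{lemma}

\subsection{Definition and basic properties}

The letters \(P,Q,R,T\) denote half-open dyadic cubes. The side of \(Q\) is \(\ell_Q\), and \(3Q\) is the concentric half-open cube of side \(3\ell_Q\). A point lies in \(3Q\) for exactly \(3^n\) cubes \(Q\) of each size.

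\begin{definition}
A function \(m\) from the dyadic cubes to \([0,\infty)\) is \textbf{superadditive} if \(m(Q)\) is at least the sum of \(m\) over the \(2^n\) children of \(Q\). The \textbf{dyadic potential} of any nonnegative function \(m\) of cubes is
\[
Sm=S_{s,k}m:=\sum_Q\ell_Q^{-\beta}m(Q)^{1/k}\one_{3Q}.
\]
\end{definition}

A measure is additive, and additivity is destroyed by nonlinear operations. The next proposition shows that superadditivity is all that matters.

\begin{proposition}\label{basic}
Let \(0<s<n\) and \(k>0\).
\begin{enumerate}[(1)]
\item \textbf{Discretization:} \(S\mu\approx W\mu\) for every measure \(\mu\).
\item \textbf{Realization:} If \(m\) is superadditive and \(Sm\not\equiv\infty\), then \(Sm\approx W\nu\) for some measure \(\nu\).
\item \textbf{Convexity:} If \(k\ge1\) and \(\sum_iW\mu_i\not\equiv\infty\), then \(\sum_iW\mu_i\approx W\nu\) for some measure \(\nu\).
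\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)]
The cubes of side \(\ell\) with \(x\in3Q\) cover \(B(x,\ell)\) and lie in \(B(x,3\sqrt n\,\ell)\).
\end{proof}

\begin{proof}[Proof of (2)]
Put
\[
\tilde m(Q):=\sum_{P\supseteq Q}m(P)\frac{|Q|}{|P|}.
\]
This is finite. Indeed, if \(Sm(x_0)<\infty\), all large ancestors \(P\) of \(Q\) satisfy \(x_0\in3P\), so \(m(P)\le Sm(x_0)^k\ell_P^s\), and \(s<n\). Let \(Q^{(i)}\) be the \(i\)-th ancestor of \(Q\). By \eqref{geom} with \(\delta=n-s\),
\[
\ell_Q^{-\beta}\tilde m(Q)^{1/k}\lesssim\sum_{i\ge0}2^{-i(n-s)/(2k)}\,\ell_{Q^{(i)}}^{-\beta}\,m(Q^{(i)})^{1/k}.
\]
If \(x\in3Q\), then \(x\in3Q^{(i)}\). For fixed \(x\) and \(i\), a given cube equals \(Q^{(i)}\) for at most \(3^n\) such \(Q\). Hence \(S\tilde m\lesssim Sm\).

Let \(e(P)\ge0\) be \(m(P)\) minus the sum of \(m\) over the children of \(P\). Let \(\nu_j\) be the measure with density
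\[
\sum_{2^{-j}<\ell_P\le2^j}e(P)\frac{\one_P}{|P|}+\sum_{\ell_P=2^{-j}}m(P)\frac{\one_P}{|P|}.
\]
If \(2^{-j}\le\ell_Q\le2^j\), the terms with \(P\subseteq Q\) have total mass \(m(Q)\), by telescoping. Therefore \(m(Q)\le\nu_j(Q)\le\tilde m(Q)\). A subsequence of \(\nu_j\) converges vaguely to a measure \(\nu\), and
\[
m(Q)\le\nu(\overline Q),\qquad \nu(B(x,2^l))\le\sum_{\ell_Q=2^l,\ x\in3Q}\tilde m(Q).
\]
Thus \(Sm\lesssim W\nu\lesssim S\tilde m\lesssim Sm\).
\end{proof}

\begin{proof}[Proof of (3)]
Define \(m(Q):=\big(\sum_i\mu_i(Q)^{1/k}\big)^k\), so that \(Sm=\sum_iS\mu_i\). Since \(1/k\le1\), inequality \eqref{mink} shows that \(m\) is superadditive. It is finite on all large ancestors of a given cube because \(Sm\not\equiv\infty\), and hence on the cube itself. Apply (1) and (2).
\end{proof}

Part (3) and Theorem~\ref{KM} prove the boxed statement, that is, Theorem~\ref{thm1}\,(a) for \(p\ge2\) and \(r=1\).

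\section{The proof of Theorem \ref{thm1}}

\subsection{Sufficiency}

To prove (c)\(\Rightarrow\)(a) it remains to treat \(r\le1\) with \(r<k\). We first dominate a superposition by one potential of controlled mass. The tools are Kolmogorov's inequality and a stopping time of John--Nirenberg type.

\begin{lemma}\label{mass}
Let \(0<r<k\) and \(\gamma=r/k\). Let \(\mu_i\) be measures carried by a Borel set \(E\), with \(M:=(\sum_i\|\mu_i\|^\gamma)^{1/\gamma}<\infty\). For every \(\rho>0\) there is a measure \(\nu\) carried by \(E\) such that
\[
\|\nu\|\le M\qquad\text{and}\qquad\Big(\sum_i(W^\rho\mu_i)^r\Big)^{1/r}\lesssim W\nu .
\]
The constant does not depend on \(\rho\).
\end{lemma}

\begin{proof}
Discard the zero measures and assume \(M=1\), by homogeneity. Put
\[
\theta_i:=\|\mu_i\|^\gamma,\qquad\hat\mu_i:=\mu_i/\|\mu_i\|,\qquad\sigma:=\sum_i\theta_i\hat\mu_i .
\]
Then \(\sum\theta_i=1=\|\sigma\|\) and \(\sum_i(W^\rho\mu_i)^r=\sum_i\theta_i(W^\rho\hat\mu_i)^r\).

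By the well-known one-third trick, there are \(3^n\) shifted dyadic grids such that every ball lies in a cube of comparable size from one of them. So \(W^\rho\mu\) is bounded by a constant times the sum, over these grids, of
\[
V\mu(x):=\sum_{Q\ni x,\ \ell_Q\le L}\ell_Q^{-\beta}\mu(Q)^{1/k},
\]
where \(L\) is a sufficiently large power of \(2\). It suffices to treat one grid, and then to average the \(3^n\) measures obtained. Cubes with \(\sigma(Q)=0\) do not contribute to any \(V\hat\mu_i\) and are ignored. For the others, put
\[
Y_i(Q):=\frac{\hat\mu_i(Q)}{\sigma(Q)},\qquad\text{so that}\qquad\sum_i\theta_iY_i(Q)=1 .
\]

Fix a cube \(T\), and let \(Y_i^T(x):=\sup\{Y_i(Q):x\in Q\subseteq T\}\). Passing to maximal cubes gives
\[
\sigma\{x\in T:Y_i^T(x)>\lambda\}\le\sigma(T)\min\{1,Y_i(T)/\lambda\}.
\]
Integrate against \(\gamma\lambda^{\gamma-1}\dd\lambda\) and use Jensen's inequality:
\begin{equation}\label{kolm}
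\int_T\sum_i\theta_i(Y_i^T)^\gamma\dd\sigma\le\frac{\sigma(T)}{1-\gamma}\sum_i\theta_iY_i(T)^\gamma\le\frac{\sigma(T)}{1-\gamma}.
\end{equation}
The \emph{successors} of \(T\) are the maximal cubes \(Q\subseteq T\) with
\begin{equation}\label{stop}
\sum_i\theta_i\max_{Q\subseteq P\subseteq T}Y_i(P)^\gamma>K:=\frac2{1-\gamma}.
\end{equation}
They are proper subcubes of \(T\). By \eqref{kolm}, their total \(\sigma\)-measure is at most \(\sigma(T)/2\).

Let \(\mathcal E_0\) consist of the cubes of side \(L\), let \(\mathcal E_{d+1}\) consist of the successors of the members of \(\mathcal E_d\), and let \(E_d\) be the union of \(\mathcal E_d\). Then \(\sigma(E_d)\le2^{-d}\), so
\[
\nu:=(1-2^{-1/2})\sum_{d\ge0}2^{d/2}\sigma|_{E_d}
\]
has mass at most \(1\). It is carried by \(E\).

Say that a cube \(Q\) with \(\ell_Q\le L\) has depth \(d\) if the smallest member \(T\) of \(\bigcup_l\mathcal E_l\) containing it belongs to \(\mathcal E_d\). Fix \(x\). Let \(Z_{i,d}\) be the supremum of \(Y_i(Q)\) over the cubes of depth \(d\) containing \(x\), or zero if there are none. These cubes are nested, they share the same \(T\), and none of them satisfies \eqref{stop}. By monotone convergence,
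\[
\sum_i\theta_iZ_{i,d}^\gamma\le K .
\]
Each of them lies in \(E_d\), and so \(\hat\mu_i(Q)\lesssim2^{-d/2}Z_{i,d}\,\nu(Q)\). It follows that
\[
V\hat\mu_i(x)\lesssim\Big(\sup_d2^{-d/2}Z_{i,d}\Big)^{1/k}V\nu(x),
\]
and finally
\[
\sum_i\theta_iV\hat\mu_i(x)^r\lesssim V\nu(x)^r\sum_{d\ge0}2^{-d\gamma/2}\sum_i\theta_iZ_{i,d}^\gamma\lesssim W\nu(x)^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, (c)\(\Rightarrow\)(a)]
Let \(r\le1\) and \(r<k\). We claim that for each \(x\) with \(f(x)<\infty\) there is a \(U_x\in\Sp\) such that
\begin{equation}\label{claim}
U_x\ge f\ \text{ in }\R^n\qquad\text{and}\qquad U_x(x)\le Cf(x).
\end{equation}
Granting this, let \(U\) be the lower semicontinuous regularization of \(\inf_xU_x\). It is \(p\)-superharmonic by Lemma~\ref{inf}, and \(U\le Cf\). Also \(U\ge f\), because \(f\) is lower semicontinuous.

To prove \eqref{claim}, we may take \(x=0\). Put \(\mu_i=-\Delta_pu_i\) and
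\[
A_j:=\{2^{j-1}\le|z|<2^{j+2}\},\qquad j\in\mathbb Z .
\]
Let \(2^j\le|y|<2^{j+1}\). The ball \(B(y,t)\) lies in \(A_j\) if \(t\le2^{j-1}\), and in \(B(0,5t)\) otherwise. Theorem~\ref{KM} therefore gives
\begin{equation}\label{split}
u_i(y)\lesssim u_i(0)+W^{2^{j-1}}(\mu_i|_{A_j})(y).
\end{equation}
Put \(b_i^{(j)}:=2^{-j\beta}\mu_i(A_j)^{1/k}\) and \(M_j:=\big(\sum_i\mu_i(A_j)^{r/k}\big)^{k/r}\). We have \(\sum_jb^{(j)}_i\lesssim u_i(0)\), so by \eqref{mink},
\begin{equation}\label{masses}
\sum_j2^{-j\beta}M_j^{1/k}=\sum_j\|b^{(j)}\|_r\le\Big\|\sum_jb^{(j)}\Big\|_r\lesssim f(0).
\end{equation}

Apply Lemma~\ref{mass} to the measures \(\mu_i|_{A_j}\) with \(\rho=2^{j-1}\). We get a measure \(\nu_j\) on \(A_j\) with \(\|\nu_j\|\le M_j\). Let \(\nu=\sum_j\nu_j\). Taking the \(\ell^r\) quasi-norm in \eqref{split} yields
\[
f\lesssim f(0)+W\nu\qquad\text{in }\R^n .
\]
Moreover, \(\nu(B(0,2^l))\le\sum_{j\le l}M_j\). By \eqref{geom} with \(\delta=s\) and by \eqref{masses}, \(\nu\) is locally finite and
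\[
W\nu(0)\lesssim\sum_l\Big(2^{-ls}\sum_{j\le l}M_j\Big)^{1/k}\lesssim\sum_j2^{-j\beta}M_j^{1/k}\lesssim f(0).
\]
Theorem~\ref{KM} provides a \(p\)-superharmonic \(v\approx W\nu\). A fixed multiple of \(f(0)+v\) satisfies \eqref{claim}.
\end{proof}

\subsection{Necessity}

The implication (a)\(\Rightarrow\)(b) is trivial. For (b)\(\Rightarrow\)(c) we need the standard fact that a full pole forces an atom; compare \cite[Lemma 3.1]{CV}.

\begin{lemma}\label{atom}
Let \(0<s<n\), \(k>0\), \(c\ge0\) and \(W\mu\not\equiv\infty\). If \(c+W\mu(x)\ge\Theta|x-y|^{-\beta}\) near \(y\), then \(\mu(\{y\})\gtrsim\Theta^k\).
\end{lemma}

\begin{proof}
Let \(t\) be small. By the weak type inequality for the maximal function, there is an \(x\in B(y,t)\) with \(\mu(B(x,\tau))\lesssim(\tau/t)^n\mu(B(y,2t))\) for all \(\tau\le t\). For \(\tau>t\) we have \(B(x,\tau)\subseteq B(y,2\tau)\). Hence
\[
\Theta\le t^\beta(c+W\mu(x))\lesssim ct^\beta+t^\beta\int_t^\infty\mu(B(y,2\tau))^{1/k}\tau^{-\beta-1}\dd\tau .
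\]
As \(t\to0\), the right-hand side tends to \(\mu(\{y\})^{1/k}/\beta\).
\end{proof}

We use two kinds of examples, here and in the next section. In both, \(N\) is large.

\medskip\noindent\textbf{Poles.} For distinct points \(y_1,\dots,y_N\ne0\), put
\[
w_j(x):=|y_j|^\beta w(x-y_j),\qquad\mu_0:=\sum_j|y_j|^s\delta_{y_j}.
\]
Then \(w_j(0)=1\) and \(W\mu_0\ge w_j/\beta\). Directly from the definition,
\begin{equation}\label{poles}
W\mu_0(0)\approx
\begin{cases}
N&\text{if }|y_j|=2^j,\\
N^{1/k}&\text{if }|y_j|=1.
\end{cases}
\end{equation}

\noindent\textbf{Cantor sets.} Let \(\lambda=2^{-n/s}<1/2\). Starting from \([1,2]^n\), repeatedly replace each cube by its \(2^n\) corner cubes of relative side \(\lambda\). Let \(K_N\) be the \(N\)-th generation, and let \(\sigma_N\) be normalized Lebesgue measure on \(K_N\). For all \(x\) and \(t\),
\[
\sigma_N(B(x,t))\lesssim\min\{\lambda^{N(s-n)}t^n,\ t^s,\ 1\},
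\]
and \(\sigma_N(B(x,t))\gtrsim t^s\) if \(x\in K_N\) and \(\lambda^N\le t\le1\). So, for every exponent \(\kappa>0\),
\begin{equation}\label{cantor}
\begin{gathered}
W_{s,\kappa}\sigma_N(x)\lesssim N(1+|x|)^{-s/\kappa},\\
W_{s,\kappa}\sigma_N\gtrsim N\ \text{ on }K_N,\qquad W_{s,\kappa}\sigma_N(0)\approx1 .
\end{gathered}
\end{equation}
Let \(v_N\approx W\sigma_N\) be the function given by Theorem~\ref{KM}. It is bounded, and it is \(p\)-harmonic outside \(K_N\).

\begin{proof}[Proof of Theorem \ref{thm1}, (b)\(\Rightarrow\)(c)]
Apply (b) to \(w_1,\dots,w_N\). Since \(U\ge w_j\) for each \(j\), Lemma~\ref{atom} gives \(-\Delta_pU\gtrsim\mu_0\). Thus
\[
W\mu_0(0)\lesssim U(0)\lesssim N^{1/r},
\]
and \eqref{poles} forces \(r\le1\) and \(r\le k\).

It remains to exclude \(r=k<1\). Let \(z_j\) be the centres of the cubes of \(K_N\), and apply (b) to
\[
f(x)=\Big(2^{-nN}\sum_jw(x-z_j)^k\Big)^{1/k}=\Big(2^{-nN}\sum_j|x-z_j|^{-s}\Big)^{1/k}.
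\]
Then \(f(0)\approx1\). Let \(x\in K_N\) and \(0\le l<N\). Consider the centres that share a cube of generation \(l\) with \(x\), but not one of generation \(l+1\). They carry total weight at least \(\lambda^{ls}/2\) and lie within \(\sqrt n\,\lambda^l\) of \(x\). Summing over \(l\) gives \(U\ge f\gtrsim N^{1/k}\) on \(K_N\).

Now \(v_N\lesssim N\) everywhere, and \(v_N\to0\) at infinity. The comparison principle in \(\R^n\setminus K_N\) gives \(U\gtrsim N^{1/k-1}v_N\) there. At the origin this reads \(N^{1/k-1}\lesssim1\), which is false for large \(N\).
\end{proof}

\section{The proofs of Theorems \ref{thm2} and \ref{thm3}}

Both theorems come from one statement: a power of a Wolff potential is comparable to a Wolff potential with different parameters.

\begin{proposition}[Change of parameters]\label{transfer}
Let \(0<s<s'<n\) and \(k,k'>0\), and suppose that \(r:=\frac{s'/k'}{s/k}\ge1\). If \(W_{s,k}\mu\not\equiv\infty\), there is a measure \(\nu\) with
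\[
(W_{s,k}\mu)^r\approx W_{s',k'}\nu .
\]
\end{proposition}

\begin{proof}
Write \(\beta=s/k\) and \(a(Q):=\ell_Q^{-\beta}\mu(Q)^{1/k}\), so that \(S\mu=\sum a(Q)\one_{3Q}\). By Proposition~\ref{basic}, it is enough to find a superadditive \(m\) with \(S_{s',k'}m\approx(S\mu)^r\). Since \(rk'=ks'/s>k\), we can fix \(\varepsilon>0\) so small that
\begin{equation}\label{eta}
k'\big(1+\eta(r-1)\big)\ge k,\qquad\eta:=\frac\beta{\beta+\varepsilon}.
\end{equation}

\medskip\noindent\underline{Step 1: An order on the cubes.}
Write \(P\succeq Q\) if \(3P\supseteq3Q\). This relation is transitive, and it holds whenever \(P\supseteq Q\). For a given \(Q\) there are at most \(3^n\) cubes \(P\succeq Q\) of each size. Put
\[
A(Q):=\sum_{P\succeq Q}a(P),\qquad a^*(Q):=\max_{P\succeq Q}\Big(\frac{\ell_Q}{\ell_P}\Big)^\varepsilon a(P).
\]
The sum is finite because the Wolff integral converges at infinity. Hence the maximum is attained. Clearly
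\begin{equation}\label{chain}
a(Q)\le a^*(Q)\le A(Q)\le S\mu(x)\qquad\text{for }x\in3Q .
\end{equation}
Suppose \(\ell_P\ge\ell_Q\) and \(3P\) meets \(3Q\). Then \(3Q\subseteq9P\subseteq3P^{(2)}\), where \(P^{(2)}\) is the second ancestor of \(P\). Thus \(P^{(2)}\succeq Q\), while \(a(P)\le4^\beta a(P^{(2)})\). This gives
\begin{align}
\sum\{a(P):\ell_P\ge\ell_Q,\ 3P\cap3Q\ne\emptyset\}&\lesssim A(Q),\label{near1}\\
\max\{a(P):\ell_P=\ell_Q,\ 3P\cap3Q\ne\emptyset\}&\lesssim a^*(Q).\label{near2}
\end{align}

\medskip\noindent\underline{Step 2: Principal cubes.}
Call \(Q\) \emph{principal} if \(a(Q)=a^*(Q)>0\). If \(a^*(Q)>0\) and \(P\) attains the maximum defining it, then \(P\) is principal, by transitivity. In that case \(a^*(Q)=(\ell_Q/\ell_P)^\varepsilon a(P)\) and \(3Q\subseteq3P\). Summing a geometric series for each \(P\), we obtain
\begin{equation}\label{princ}
S\mu\le\sum_Qa^*(Q)\one_{3Q}\lesssim\sum_{P\text{ principal}}a(P)\one_{3P}\le S\mu .
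\end{equation}
For principal \(R\), put
\[
m_0(R):=\ell_R^{s'}\big(a(R)A(R)^{r-1}\big)^{k'}.
\]
For an arbitrary \(Q\), let \(m(Q)\) be the supremum of \(\sum m_0(R)\) over all families of disjoint principal cubes \(R\subseteq Q\). The superadditive inequality holds by construction.

\medskip\noindent\underline{Step 3: The packing estimate.}
We claim that
\begin{equation}\label{pack}
m(Q)\lesssim\ell_Q^{s'}\big(a^*(Q)A(Q)^{r-1}\big)^{k'}.
\end{equation}
By scaling, assume \(\ell_Q=1\). Write \(a^*=a^*(Q)\). If \(a^*=0\), then \(\mu(Q)=0\) and \(m(Q)=0\). Otherwise, for a principal \(R\subseteq Q\) of side \(\ell\), put
\[
\theta_R:=\frac{\mu(R)^{1/k}}{a^*}=\frac{\ell^\beta a(R)}{a^*}.
\]
Over a disjoint family,
\begin{equation}\label{theta}
\sum_R\theta_R^k\le\mu(Q)/(a^*)^k\le1 .
\end{equation}
Every \(P\succeq Q\) satisfies \(P\succeq R\), so \(a(R)=a^*(R)\ge\ell^\varepsilon a^*\). Hence \(\theta_R\ge\ell^{\beta+\varepsilon}\), that is,
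\begin{equation}\label{ell}
\ell^\beta\le\theta_R^\eta .
\end{equation}

We now estimate \(\ell^\beta A(R)\). Let \(P\succeq R\) have side \(t\ell\le1\). Since \(R\) is principal, \(\ell^\beta a(P)\le t^\varepsilon\theta_Ra^*\). On the other hand, \eqref{near2} applies to the cube of side \(1\) containing \(P\). It gives \(\mu(P)^{1/k}\lesssim a^*\), or \(\ell^\beta a(P)\lesssim t^{-\beta}a^*\). These cubes therefore contribute at most a constant times
\[
a^*\sum_{t=1,2,4,\dots}\min\{t^\varepsilon\theta_R,\ t^{-\beta}\}\lesssim\theta_R^\eta\,a^* .
\]
The cubes \(P\succeq R\) with \(\ell_P>1\) contribute \(\lesssim\ell^\beta A(Q)\), by \eqref{near1}. With \eqref{chain} and \eqref{ell} we arrive at
\[
\ell^\beta A(R)\lesssim\theta_R^\eta A(Q).
\]
Since \(s'=r\beta k'\) and \(r\ge1\),
\[
m_0(R)=\Big(\ell^\beta a(R)\big(\ell^\beta A(R)\big)^{r-1}\Big)^{k'}\lesssim\theta_R^{\,k'(1+\eta(r-1))}\big(a^*A(Q)^{r-1}\big)^{k'}.
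\]
Now \eqref{eta} and \eqref{theta} prove \eqref{pack}. In particular \(m\) is finite.

\medskip\noindent\underline{Step 4: Conclusion.}
By \eqref{pack}, \eqref{chain} and \eqref{princ},
\[
S_{s',k'}m\lesssim\sum_Qa^*(Q)A(Q)^{r-1}\one_{3Q}\lesssim(S\mu)^r .
\]
For the opposite inequality, fix \(x\). Take distinct principal cubes \(R_1,\dots,R_N\) with \(x\in3R_l\), listed in order of nonincreasing size. Put \(\Sigma_l=a(R_1)+\dots+a(R_l)\). By \eqref{near1}, \(A(R_l)\gtrsim\Sigma_l\). Since \(m(R_l)\ge m_0(R_l)\),
\[
S_{s',k'}m(x)\gtrsim\sum_{l=1}^Na(R_l)\Sigma_l^{r-1}\ge\frac1r\Sigma_N^r .
\]
Taking the supremum over such lists and using \eqref{princ}, we get \(S_{s',k'}m\gtrsim(S\mu)^r\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write \(u\approx c+W\mu\). Proposition~\ref{transfer} with \(s'=n-q\) and \(k'=q-1\) gives \(u^r\approx c^r+W_{n-q,q-1}\nu\). By Theorem~\ref{KM}, this is comparable to a member of \(\mathcal S_q\). If instead \(r>\beta_q/\beta_p\), then \(|x|^{-r\beta_p}\) has no majorant in \(\mathcal S_q\), because Lemma~\ref{atom} would apply with every \(\Theta\).
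\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\underline{(b)\(\Rightarrow\)(a):} The case \(p=2\), \(r=1\) is the theorem of Riesz. In all other cases \(r\ge1\) and \(r>k\), so \(s<r\beta<n\). Proposition~\ref{transfer} with \(s'=r\beta\) and \(k'=1\) gives
\[
(W\mu)^r\approx W_{r\beta,1}\nu\approx\int w(\,\cdot-y)^r\dd\nu(y).
\]
Apply this to \(\mu=-\Delta_pu\), and use Theorem~\ref{KM}.

\medskip\noindent\underline{(a)\(\Rightarrow\)(b):} If \(r\beta\ge n\) and \(\nu\ne0\), then \(\int w(\,\cdot-y)^r\dd\nu(y)\) is not locally integrable. So \(\min\{1,w\}\) cannot be represented, and we must have \(r<n/\beta\).

Next apply (a) to a function \(u\approx W\mu_0\) in \(\Sp\). Its infimum is zero, so \(W_{r\beta,1}\nu\approx u^r\gtrsim w_j^r\). Lemma~\ref{atom} gives \(\nu(\{y_j\})\gtrsim|y_j|^{r\beta}\). Hence
\[
N\lesssim W_{r\beta,1}\nu(0)\approx W\mu_0(0)^r,
\]
and \eqref{poles} forces \(r\ge1\) and \(r\ge k\).

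It remains to exclude \(r=k>1\). In that case (a) gives \(v_N^k\approx W_{s,1}\nu\). By \eqref{cantor} and Fubini's theorem,
\[
N^k\lesssim\int W_{s,1}\nu\dd\sigma_N=\int W_{s,1}\sigma_N\dd\nu\lesssim N\int|y|^{-s}\dd\nu(y)\approx Nv_N(0)^k\approx N .
\]
This is false for large \(N\).
\end{proof}

\section{Dominative majorants}

As in \cite{BruB}, a dominative \(p\)-superharmonic function is a lower semicontinuous viscosity supersolution of \(\D_pv=0\) that is finite on a dense set. We show that each pole of such a function requires a definite amount of \emph{classical} Riesz mass in every ball around it. The monotonicity used for this is of the kind studied by Harvey and Lawson \cite{HL}.

\begin{lemma}\label{density}
Let \(2<p<n\), and let \(v\) be dominative \(p\)-superharmonic in an open set \(\Omega\). Then \(\sigma:=-\Delta v\) is a measure. If \(v(x)\ge\Theta|x-z|^{-\beta}\) near \(z\) and \(B(z,2\rho)\subset\subset\Omega\), then
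\[
\sigma(B(z,2\rho))\gtrsim\Theta\rho^{\,n-2-\beta}.
\]
\end{lemma}

\begin{proof}
For a unit vector \(e\), let \(L_e=\Delta+(p-2)\partial_e^2\). Since \(L_e\phi\le\D_p\phi\), the function \(v\) is a viscosity supersolution for \(L_e\). After a linear change of variables it is thus an ordinary superharmonic function. So \(v\in L^1_{\rm loc}\) and \(L_ev\le0\) as a distribution. Summing over an orthonormal basis gives \(\Delta v\le0\).

Let \(v_\delta\) be the convolution of \(v\) with a standard radial mollifier, and let \(\sigma_\delta=-\Delta v_\delta\). Then \(L_ev_\delta\le0\) at every point, for every \(e\). Take \(e=(x-z)/|x-z|\) at the point \(x\). The mean \(M_\delta(t)\) of \(v_\delta\) over \(\partial B(z,t)\) then satisfies
\[
(p-1)M_\delta''+\frac{n-1}tM_\delta'\le0 .
\]
As \(\frac{n-1}{p-1}=\beta+1\), the function
\[
-t^{\beta+1}M_\delta'(t)=c_n\,t^{\beta+2-n}\sigma_\delta(B(z,t))
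\]
is nondecreasing. Integrate \(M'_\delta\) from \(t\) to \(\rho\) and let \(\delta\to0\). For the spherical means \(M\) of \(v\), we get
\[
M(t)-M(\rho)\lesssim t^{-\beta}\rho^{\,\beta+2-n}\sigma(B(z,2\rho)).
\]
Here \(M(\rho)\) is finite, and \(M(t)\ge\Theta t^{-\beta}\) for small \(t\). Multiply by \(t^\beta\) and let \(t\to0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let \(\Lambda_j=2^{-j}\mathbb Z^n\cap[0,1)^n\) and
\[
\mu:=\sum_{j\ge1}j^{-2}2^{-nj}\sum_{z\in\Lambda_j}\delta_z .
\]
This measure is finite and has compact support. So there is a \(u\in\Sp\) with \(u\approx W\mu\), and
\[
u(x)\gtrsim(j^{-2}2^{-nj})^{1/k}|x-z|^{-\beta}\qquad\text{for }z\in\Lambda_j .
\]
Suppose that \(v\ge u\) is dominative \(p\)-superharmonic in an open set \(\Omega\subseteq(0,1)^n\). Fix a ball \(B\) with \(2B\subset\subset\Omega\). For large \(j\), it contains at least \(\frac12|B|2^{nj}\) points \(z\in\Lambda_j\), and the balls \(B(z,2^{-j-1})\) are disjoint and lie in \(2B\). Lemma~\ref{density} gives
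\[
\sigma(2B)\gtrsim|B|\,2^{nj}(j^{-2}2^{-nj})^{1/k}\,2^{-j(n-2-\beta)}=|B|\,j^{-2/k}\,2^{j\frac{p-2}{p-1}} .
\]
The right-hand side is unbounded because \(p>2\). This is a contradiction.

Finally, let \(v\) belong to a subset of \(\Sp\) as in the theorem. We show that \(v\) is dominative, so that it cannot majorize \(u\). Let \(\phi\in C^2\) touch \(v\) from below at \(x_0\), and suppose \(\D_p\phi(x_0)>0\). The proof of \cite[Theorem 1\,(ii)]{BruB} produces \(c>0\) and \(y\ne x_0\) with
\[
\Delta_p[\phi+cw(\,\cdot-y)](x_0)>0 .
\]
But \(v+cw(\,\cdot-y)\) is \(p\)-superharmonic, and hence a viscosity supersolution \cite{JLM}. This is a contradiction.
\end{proof}

\section{Consequences and limitations}\label{sec6}

\subsection{Two linear principles}

The operator \(\D_p\) is a supremum of linear operators. Theorem~\ref{thm1} gives a description of the same kind for the obstacle problem of the \(p\)-Laplacian itself. Let \(J_x\) be the set of \emph{Jensen measures} at \(x\), that is, of measures \(\sigma\) with \(\int u\dd\sigma\le u(x)\) for all \(u\in\Sp\). For a continuous \(g\ge0\) with compact support, let
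\[
Rg(x):=\inf\{u(x):u\in\Sp,\ u\ge g\}.
\]

\begin{corollary}
If \(2\le p<n\), then
\[
\sup_{\sigma\in J_x}\int g\dd\sigma\le Rg(x)\le C(n,p)\sup_{\sigma\in J_x}\int g\dd\sigma .
\]
\end{corollary}

\begin{proof}
The first inequality is trivial. The second follows from the classical Hahn--Banach argument for Jensen measures. For \(h\in C_c(\R^n)\), let \(\pi(h)\) be the infimum of \(F(x)\) over all finite sums \(F\) of members of \(\Sp\) with \(F\ge h\). Then \(\pi\) is sublinear and \(0\le\pi(h)\le\sup h^+\). So there is a linear functional below \(\pi\) that agrees with \(\pi\) at \(g\). It is positive, and hence it is given by a measure \(\sigma\).

Each \(u\in\Sp\) is an increasing limit of functions \(h\in C_c(\R^n)\), and these satisfy \(\pi(h)\le u(x)\). Thus \(\sigma\in J_x\). By Theorem~\ref{thm1}, \(Rg(x)\le C\pi(g)=C\int g\dd\sigma\).
\end{proof}

Theorem~\ref{thm2} shows in turn that integral estimates need only be tested on fundamental solutions.

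\begin{corollary}
Let \(\frac{2n}{n+1}<p<n\), \(q\ge1\) and \(q>p-1\). Let \(\sigma\) be a measure, let \(x\in\R^n\), and suppose that
\[
\|w(\,\cdot-y)\|_{L^q(\sigma)}\le w(x-y)\qquad\text{for all }y\ne x .
\]
Then \(\|u\|_{L^q(\sigma)}\le C(n,p,q)\,u(x)\) for every \(u\in\Sp\).
\end{corollary}

\begin{proof}
Letting \(y\to\infty\) and using Fatou's lemma, we get \(\|\sigma\|\le1\). The hypotheses allow an exponent \(r\le q\) in Theorem~\ref{thm2}. We may assume \(u(x)<\infty\), so that the measure \(\nu\) of that theorem has no atom at \(x\). Minkowski's inequality in \(L^{q/r}(\sigma)\) gives
\[
\Big\|\int w(\,\cdot-y)^r\dd\nu(y)\Big\|_{L^{q/r}(\sigma)}\le\int w(x-y)^r\dd\nu(y)\lesssim u(x)^r .
\]
The constant term \(\inf u\) has norm at most \(u(x)\).
\end{proof}

\subsection{Other operators and other domains}

\textbf{Measurable coefficients.} Theorem~\ref{KM} holds for \(\operatorname{div}\mathcal A(x,\nabla u)\) whenever \(\mathcal A\) is a strictly monotone Carath\'eodory field with \(\mathcal A(x,\xi)\cdot\xi\ge c_1|\xi|^p\) and \(|\mathcal A(x,\xi)|\le c_2|\xi|^{p-1}\); see \cite{PV2}. So every positive \(\mathcal A\)-superharmonic function is comparable to a member of \(\Sp\), and conversely. Theorems \ref{thm1}\,(a), \ref{thm2}\,(a) and \ref{thm3} therefore hold for these operators in exactly the same ranges, with constants that also depend on \(c_1\) and \(c_2\). The terms of a sum may even belong to different operators.

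\medskip\noindent\textbf{Local versions.} Let \(u>0\) be \(p\)-superharmonic in \(B(0,40)\), with Riesz measure \(\mu\). The local estimate of \cite{KM2} is
\[
W^\rho\mu(x)\lesssim u(x)\lesssim\inf_{B(x,\rho)}u+W^{2\rho}\mu(x),\qquad B(x,3\rho)\subseteq B(0,40).
\]
Use it with \(\rho=12\) on the left and \(\rho=2\) on the right. It gives
\[
u\approx\inf_{B(0,1)}u+W(\mu|_{B(0,5)})\qquad\text{in }B(0,1).
\]
So \(u\) is comparable in \(B(0,1)\) to a member of \(\Sp\), and superposition, decomposition and nesting all have interior versions.

\medskip\noindent\textbf{The boundary.} Theorem~\ref{thm1} does not extend up to a boundary. For \(p\ne2\), Llorente, Manfredi and Wu \cite{LMW} covered the boundary of the half-plane by finitely many sets of \(p\)-harmonic measure zero. Thus a fixed number of nonnegative \(p\)-superharmonic functions can be arbitrarily small at a given point, while their sum has lower limit at least \(1\) along the whole boundary.

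\end{document}
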